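\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}

\begin{document}
\title[The Douglas--Rudin problem]{The Douglas--Rudin problem for noncommutative Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite maximal subdiagonal subalgebra of a von Neumann algebra $M$. We solve the Douglas--Rudin factorization problem in this setting. Every element of $M$ with positive Fuglede--Kadison determinant has the form $g^*h$ with $g,h\in A$ if and only if every $A$-invariant projection in $M$ is central. This extends theorems of Bourgain and Barclay. The same condition characterizes when the quotients of inner operators are norm dense in the unitary group of $M$, and when the unit ball of $A$ is the norm closed convex hull of the inner operators. In particular all three statements hold for the Hardy algebras of left-ordered groups, of trace preserving automorphisms, and of ergodic flows on finite factors. The proofs use an Ore condition derived from Jensen's formula, a martingale construction of inner operators, and operator M\"obius maps.
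\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a von Neumann algebra with a faithful normal tracial state $\tau$. Let $A$ be a weak* closed unital subalgebra of $M$, let $D=A\cap A^*$, and let $\Phi$ be the $\tau$-preserving conditional expectation onto $D$. We call $A$ \emph{subdiagonal} if $A+A^*$ is weak* dense in $M$ and $\Phi$ is multiplicative on $A$. These are Arveson's noncommutative $H^\infty$ algebras \cite{Arv}, and they are automatically maximal \cite{Exel}. An \emph{inner} operator is a unitary of $M$ which lies in $A$.

We recall three theorems about the classical algebra $H^\infty$ on the circle. Douglas and Rudin \cite{DR} proved that every unimodular function is a uniform limit of quotients of inner functions. Marshall \cite{Mar}, using an idea of Bernard, proved that the unit ball of $H^\infty$ is the norm closed convex hull of the inner functions, and even of the Blaschke products. The third theorem answers a question raised in \cite{DR}. If a nonzero $f\in L^\infty$ has the form $\bar g h$ with $g,h\in H^\infty$, then $\log|f|$ is integrable by Jensen's inequality. The \emph{Douglas--Rudin problem} asks for the converse, and this was proved by Bourgain \cite{Bou}.

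Abstract commutative theories of approximation by inner functions were developed in \cite{BGM,Al}, and we make no claim of novelty when $M$ is commutative. Barclay \cite{Bar} extended Bourgain's theorem and the Douglas--Rudin approximation theorem to matrix valued functions on the circle. Kumar, Rastogi and Tripathi \cite{KRT} extended the latter theorem to operator valued functions on spheres. These are the closest earlier results that we know. They concern functions on a classical domain, where scalar inner functions are available and commute with everything. A subdiagonal subalgebra of a factor has no such supply, and may have no inner operators outside $D$. Although much of Hardy space theory has been extended to subdiagonal algebras (see \cite{BLsurv}), to our knowledge the status of the three theorems above has remained open.

They cannot hold for every $A$. For the upper triangular $2\times2$ matrices the inner operators are diagonal, and the matrix which interchanges the basis vectors is not of the form $g^*h$. The reason is the presence of an invariant subspace. A projection $p\in M$ is \emph{invariant} if $p^\perp Ap=0$, and we say that $A$ is \emph{centrally transitive} if every invariant projection lies in the center of $M$. Our main result is that this is the only obstruction: \emph{each of the three theorems holds for $A$ if and only if $A$ is centrally transitive} (Theorems \ref{approx} and \ref{fact}). Here integrability of the logarithm is replaced by positivity of the Fuglede--Kadison determinant
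\[
\Delta(x)=\inf_{\eta>0}\exp\Big(\tfrac12\,\tau(\log(x^*x+\eta))\Big),\qquad x\in M .
\]

In Section \ref{type} we deduce from Jensen's formula that the semigroup
\[
\cS=\{s\in A:\Delta(\Phi(s))>0\}
\]
satisfies the Ore condition. Thus fractions with denominators in $\cS$ can be added and multiplied, which is our substitute for commutativity. In Section \ref{exist} we show that central transitivity has a uniform quantitative version, and use it to construct inner operators as limits of martingales. Section \ref{DRM} proves the two approximation theorems, by carrying M\"obius maps along such a martingale. Section \ref{bourgain} solves the factorization problem. In Section \ref{app} we give examples, and identify what the inner operators generate when $A$ is not centrally transitive.

We end the introduction with the background that we need. We write $\|\cdot\|_p$ for the norm of $L^p(M)$, and $\dist$ always refers to the operator norm. Put $A_0=A\cap\ker\Phi$, and let $H^2$ and $H^2_0$ be the closures of $A$ and $A_0$ in $L^2(M)$. Since $M$ is finite, an element which is bounded below is invertible, and polar decompositions may be written with a unitary. The closed unit ball $\Ball(A)$ is weak* compact, hence closed in $L^2(M)$. The determinant is multiplicative, $\Delta(x)=\Delta(x^*)\le\|x\|_1$, and $x$ is injective if $\Delta(x)>0$. From now on $A$ is subdiagonal. We use the following known facts, all of which are discussed in \cite{BLsurv}.
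\begin{itemize}
\item[(F1)] $L^2(M)=H^2\oplus (H^2_0)^*$, and $A=M\cap H^2=\{x\in M:\tau(xA_0)=0\}$ \cite{Arv,Exel}.
\item[(F2)] Every invertible positive $x\in M$ equals $h^*h$ and $kk^*$ for some $h,k$ which are invertible in $A$ \cite{Arv}.
\item[(F3)] (Jensen) $\Delta(\Phi(a))\le\Delta(a)$ for $a\in A$, with equality if $a$ is invertible in $A$ \cite{Lab}.
\item[(F4)] If $x\in M$ and $\Delta(x)>0$, then $x=wh$ for a unitary $w\in M$ and some $h\in A$ with $\Delta(\Phi(h))=\Delta(x)$ \cite[Section 4]{BLout}.
\end{itemize}
Since $A^*$ is subdiagonal too, our lemmas have mirror images in which the order of multiplication is reversed.

The first lemma is the familiar truncation by outer functions, which goes back to Hoffman and Wermer in the commutative case.

\begin{lemma}\label{cut}
For $x\in M$ there exists $e\in\Ball(A)$ with $\|xe\|\le1$ and
\[
\|1-e\|_2^2\le\min\{\|x\|_1,\|x\|_2^2\}.
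\]
The same holds with $ex$ in place of $xe$.
\end{lemma}

\begin{proof}
By (F2) there is an $e$, invertible in $A$, with $e^*(1+x^*x)e=1$. Thus $e$ and $xe$ are contractions. Multiplying $e$ on the right by a unitary of $D$, we may assume that $\Phi(e)\ge0$. By (F3),
\[
\tau(e)\ge\Delta(\Phi(e))=\Delta(1+x^*x)^{-1/2}\ge1-\tfrac12\tau(\log(1+x^*x)).
\]
Now use $\|1-e\|_2^2\le2-2\tau(e)$, and $\log(1+t^2)\le\min\{t,t^2\}$ for $t\ge0$.
\end{proof}

The second lemma is a quantitative relative of Frostman's theorem. It estimates a determinant from the first moment of Brown's measure. Moments of this measure are also used to control determinants in \cite[Theorem 2.1]{BLchar}.

\begin{lemma}\label{brown}
Let $y\in M$, let $R\ge\max\{1,\|y\|\}$, and let $0<r\le\frac12$. There is a scalar $\lambda$ with $|\lambda|=r$ and
\[
\log\Delta(y-\lambda)\ge-2\log(1/r)\,(R-|\tau(y)|).
\]
Consequently every inner operator is a norm limit of inner operators in $\cS$.
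\end{lemma}

\begin{proof}
By \cite{Brown} there is a probability measure $\mu$ on the spectrum of $y$ such that $\tau(y)=\int z\,d\mu$ and $\log\Delta(y-\lambda)=\int\log|z-\lambda|\,d\mu$ for all $\lambda$. The mean of the last integral over $|\lambda|=r$ is $\int\log\max\{|z|,r\}\,d\mu$. For $0\le t\le R$ we have
\[
\log\max\{t,r\}\ge-2\log(1/r)\,(R-t).
\]
This is clear for $t\le r$ and for $t\ge1$, and follows by concavity in between. Since $\int|z|\,d\mu\ge|\tau(y)|$, the first assertion follows.

If $u$ is inner, apply this to $y=\Phi(u)$. Then $(u-\lambda)(1-\bar\lambda u)^{-1}$ is inner, lies in $\cS$, and tends to $u$ as $r\to0$.
\end{proof}

\section{Operators of bounded type}\label{type}

\begin{proposition}[Ore condition]\label{ore}
If $s\in\cS$ and $a\in A$, then there exist $s'\in\cS$ and $a'\in A$ with $as'=sa'$.
\end{proposition}

\begin{proof}
The algebra $B=\{[a_{ij}]\in M_2(A):a_{21}\in A_0\}$ is subdiagonal in $M_2(M)$. Its diagonal is $D\oplus D$, and its expectation is $[a_{ij}]\mapsto\diag(\Phi(a_{11}),\Phi(a_{22}))$. Let $\Delta_2$ be the determinant for the normalized trace on $M_2(M)$, so that $\Delta_2(\diag(x,y))^2=\Delta(x)\Delta(y)$. For $0<\epsilon\le1$ put
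\[
X=\begin{bmatrix}s&-a\\0&0\end{bmatrix},\qquad W=X^*X+\epsilon^2,\qquad K=(\|s\|^2+\|a\|^2+1)^{1/2}.
\]
Since $X^*X$ is unitarily equivalent to $XX^*=\diag(ss^*+aa^*,0)$, we have $\Delta_2(W)\le\epsilon K$.

By (F2) there is an $F$, invertible in $B$, with $F^*WF=1$. Multiplying on the right by a unitary of $D\oplus D$, we may assume that $\Phi(F_{22})\ge0$. Both $XF$ and $\epsilon F$ are contractions. Jensen's formula in $B$ gives
\[
\Delta(\Phi(F_{11}))\,\Delta(\Phi(F_{22}))=\Delta_2(F)^2=\Delta_2(W)^{-1}\ge(\epsilon K)^{-1}.
\]
As $F_{21}\in A_0$, the element $\Phi(s)\Phi(F_{11})=\Phi((XF)_{11})$ is a contraction. Hence $\Delta(\Phi(F_{11}))\le\Delta(\Phi(s))^{-1}$. Therefore the contractions $a_\epsilon=\epsilon F_{12}$ and $s_\epsilon=\epsilon F_{22}$ satisfy
\[
\|sa_\epsilon-as_\epsilon\|\le\epsilon,\qquad \Phi(s_\epsilon)\ge0,\qquad \Delta(\Phi(s_\epsilon))\ge c,
\]
where $c=\Delta(\Phi(s))/K>0$.

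Let $(a',s')$ be the weak* limit of a subnet of $(a_\epsilon,s_\epsilon)$ as $\epsilon\to0$. Then $as'=sa'$, and $d=\Phi(s')$ is positive. For $\eta>0$ put $y=(d+\eta)^{-1/2}$. Then
\[
1\ge\tau(ydy)=\lim\tau(y\Phi(s_\epsilon)y)\ge c\,\Delta(y)^2=c\,\Delta(d+\eta)^{-1}.
\]
Letting $\eta\to0$ gives $\Delta(d)\ge c$. So $s'\in\cS$.
\end{proof}

We say that $x\in M$ is of \emph{bounded type} if $xs\in A$ for some $s\in\cS$, and we call such an $s$ a \emph{denominator} for $x$. Let $\cN$ be the set of these $x$.

\begin{corollary}\label{nev}
The set $\cN$ is an algebra, and any finite subset of it has a common denominator. The norm closure of $\cN$ contains the $C^*$-algebra generated by the inner operators.
\end{corollary}

\begin{proof}
Let $s_i$ be a denominator for $x_i$, $i=1,2$. Choose $s'\in\cS$ with $s_2s'\in s_1A$. Then $s_2s'$ is a denominator for $x_1$, $x_2$ and $x_1+x_2$. Iterating gives common denominators for finite sets. Next choose $s''\in\cS$ with $(x_2s_2)s''\in s_1A$. Then $s_2s''$ is a denominator for $x_1x_2$.

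Finally, $A\subset\cN$, and an inner $u\in\cS$ is a denominator for $u^*$. So the last assertion follows from Lemma \ref{brown}.
\end{proof}

\begin{lemma}\label{mult}
Suppose that the inner operators generate $M$ as a von Neumann algebra. Let $E\subset M$ be finite, and let $\delta>0$. Then there exist $c\in\Ball(A)$ and a unitary $v\in M$ such that $\|c-v\|_2\le\delta$, and $\dist(xc,A)\le\delta$ for all $x\in E$. The same holds with $cx$ in place of $xc$.
\end{lemma}

\begin{proof}
By Corollary \ref{nev}, $\cN$ is dense in $L^2(M)$. For $x\in E$ choose $x'\in\cN$ so that $\sum_{x\in E}\|x-x'\|_2^2\le\delta^4/4$, and let $s$ be a common denominator for the $x'$. Write $s^*s+\eta=h^*h$ as in (F2), and put $c_0=sh^{-1}\in\Ball(A)$. By (F3) the operator $s$ is injective. Hence
\[
\|c_0\|_2^2=\tau(s^*s(s^*s+\eta)^{-1})\to1\qquad(\eta\to0).
\]
Write $c_0=v|c_0|$ with $v$ unitary. Since $\|c_0-v\|_2^2\le1-\|c_0\|_2^2$, we may fix $\eta$ so that $\|c_0-v\|_2\le\delta/2$.

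Apply Lemma \ref{cut} to $\delta^{-1}\big(\sum_{x\in E}|(x-x')c_0|^2\big)^{1/2}$. We get $e\in\Ball(A)$ with $\|1-e\|_2\le\delta/2$ and $\|(x-x')c_0e\|\le\delta$ for $x\in E$. As $x'c_0e\in A$, we may take $c=c_0e$.
\end{proof}

\section{Invariant projections and the existence of inner operators}\label{exist}

Let $Z$ be the center of $M$, and let $T$ be the center valued trace. For positive contractions $p,q\in M$ put
\[
m(p,q)=\sup\{\|p^{1/2}bq^{1/2}\|_2:b\in\Ball(A)\}.
\]
Two invariant projections in a factor are always comparable (see \cite{BK} for more general results). The following may be viewed as a quantitative form of that fact.

\begin{lemma}\label{pairs}
If $p,q,p',q'$ are positive contractions in $M$ and $b\in\Ball(A)$, then
\[
\tau\big(T(pbq'b^*)\,T(p'bqb^*)\big)\le2\,m(p,q)^{1/2}+2\,m(p',q').
\]
\end{lemma}

\begin{proof}
Let $x,x'\in\Ball(M)$, and put $y=q^{1/2}xp^{1/2}$ and $y'=q'^{1/2}x'p'^{1/2}$. For $a\in\Ball(A)$ we have $|\tau(ya)|\le m(p,q)$ and $|\tau(y'a)|\le m(p',q')$. Let $\eta>m(p,q)$. By (F1) and the Hahn--Banach theorem there is an $f\in A_0$ with $\|y-f\|_1\le\eta$. Apply Lemma \ref{cut} to $y-f$, and put $g=fe\in A$. Then $\|g\|\le2$, and
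\[
\|y-g\|_1\le\|y(1-e)\|_1+\|(y-f)e\|_1\le\eta^{1/2}+\eta .
\]
Also $|\tau(gby'b)|=|\tau(y'\,bgb)|\le2m(p',q')$. Since $m(p,q)\le1$, we conclude that
\begin{equation}\label{four}
|\tau(yby'b)|\le2\,m(p,q)^{1/2}+2\,m(p',q').
\end{equation}

Put $r=p^{1/2}bq'^{1/2}$ and $r'=p'^{1/2}bq^{1/2}$, so that $\tau(yby'b)=\tau(xrx'r')$. Take $x=r'^*v^*$ and $x'=r^*v$ for a unitary $v$. The left side of \eqref{four} becomes $\tau(v^*rr^*v\,r'r'^*)$. By Dixmier's averaging theorem the same bound holds for
\[
\tau(T(rr^*)\,r'r'^*)=\tau(T(rr^*)\,T(r'r'^*)),
\]
which is the quantity in the statement.
\end{proof}

For $0<t\le1$ let $\kappa(t)$ be the infimum of $m(p,q)$ over all positive contractions $p,q$ with $T(p)=T(q)$ and $\tau(p)\ge t$. This function is nondecreasing.

\begin{proposition}\label{unif}
If $A$ is centrally transitive, then $\kappa(t)>0$ for $0<t\le1$.
\end{proposition}

\begin{proof}
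Otherwise there are $p_n,q_n$ with $T(p_n)=T(q_n)$, $\tau(p_n)\ge t$ and $m(p_n,q_n)\le2^{-n}$. If $M$ were a factor we would simply take weak* limits. In general we must let the subsequence vary over the center. Write $(Z,\tau)=L^\infty(\Omega,\mu)$.

Consider the sequence $(T(p_n))_n$, together with the sequences $(T(p_nx))_n$ and $(T(q_nx))_n$ for $x\in\{p_k,q_k:k\ge1\}$. These are countably many sequences of measurable functions $\Omega\to[0,1]$. List them as $(\varphi^i_n)_n$, $i\ge1$, with $\varphi^1_n=T(p_n)$. Define measurable functions $\ell_i$, pointwise and recursively, by
\[
\ell_i=\lim_{k\to\infty}\sup\{\varphi^i_n:\ n\ge k,\ |\varphi^{i'}_n-\ell_{i'}|<1/k\text{ for all }i'<i\}.
\]
By induction on $i$, for every point of $\Omega$ and every $k$ there is an $n\ge k$ with $|\varphi^{i'}_n-\ell_{i'}|<1/k$ for all $i'\le i$. In particular the suprema are over nonempty sets. Let $\nu_j(\omega)$ be the least $n\ge j$ with $|\varphi^i_n(\omega)-\ell_i(\omega)|<1/j$ for all $i\le j$, and put
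\[
P_j=\sum_{n\ge j}1_{\{\nu_j=n\}}\,p_n,\qquad Q_j=\sum_{n\ge j}1_{\{\nu_j=n\}}\,q_n .
\]
These are positive contractions. Since the central projections in the sums are orthogonal, $m(P_j,Q_j)^2\le\sum_{n\ge j}4^{-n}$. Moreover $T(P_j)=T(Q_j)\to\ell_1=\limsup_nT(p_n)$ almost everywhere, and $\int\ell_1\,d\mu\ge t$ by Fatou's lemma.

We claim that $T(P_jx)$ and $T(Q_jx)$ converge in $L^1(\Omega)$ for every $x\in L^2(M)$. The set of $x$ for which this holds is a closed $Z$-submodule. By construction it contains all $p_k$ and $q_k$, hence the closed $Z$-submodule $Y$ which they generate. It also contains $Y^\perp$, since $T(p_nx)=T(q_nx)=0$ for $x\in Y^\perp$. This proves the claim. It follows that $P_j$ and $Q_j$ converge weak* to positive contractions $P$ and $Q$, that $T(P)=T(Q)=\ell_1\ne0$, and that
\[
T(P_jx)\to T(Px),\qquad T(Q_jx)\to T(Qx)\qquad\text{in }L^1(\Omega),\quad x\in M .
\]

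For $b\in\Ball(A)$, Lemma \ref{pairs} gives
\[
\int T(P_ibQ_jb^*)\,T(P_jbQ_ib^*)\,d\mu\le2\,m(P_i,Q_i)^{1/2}+2\,m(P_j,Q_j).
\]
Both factors in the integrand are bounded by $1$. Let $j\to\infty$ and then $i\to\infty$. We obtain $\int T(PbQb^*)^2\,d\mu=0$. Thus $PAQ=0$.

Let $e\in M$ be the join of the range projections of the operators $aQ$, $a\in A$. Then $e$ is invariant, $eQ=Q$ and $eP=0$. By hypothesis $e$ is central, so $T(Q)=eT(Q)=eT(P)=0$. This is a contradiction.
\end{proof}

For the rest of this section we assume that $A$ is centrally transitive. As in Aleksandrov's construction of inner functions \cite{Al}, we will push a contraction towards the boundary by increments which increase its $2$-norm. Let $a\in A$ with $\|a\|<1$. A \emph{step at $a$} is an element $d\in A$ such that
\[
\|a+zd\|\le1\ \text{ for all }|z|\le2,\qquad\text{and}\qquad\|d\|_2\ge\tfrac18\,\kappa(1-\|a\|_2^2).
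\]
By convexity we then have
\begin{equation}\label{inside}
\|a\pm d\|\le\tfrac12(1+\|a\|)<1 .
\end{equation}

\begin{lemma}\label{step}
Let $a\in A$ with $\|a\|<1$, and put $\kappa=\kappa(1-\|a\|_2^2)$. Choose $h,k\in A$ with $h^*h=1-a^*a$ and $kk^*=1-aa^*$. Suppose that $c',c''\in\Ball(A)$ lie within $\kappa/8$ in $2$-norm of unitaries $v',v''\in M$. Then $kc'bc''h$ is a step at $a$ for some $b\in\Ball(A)$. In particular, steps at $a$ exist.
\end{lemma}

\begin{proof}
First we show that $\|a+kyh\|\le1$ whenever $\|y\|\le\frac12$. For unit vectors $\xi,\zeta$ put $\alpha=\langle|a|\xi,\xi\rangle$ and $\beta=\langle|a^*|\zeta,\zeta\rangle$. Then $|\langle a\xi,\zeta\rangle|^2\le\alpha\beta$, while $\|h\xi\|^2\le2(1-\alpha)$ and $\|k^*\zeta\|^2\le2(1-\beta)$. So
\[
|\langle(a+kyh)\xi,\zeta\rangle|\le\sqrt{\alpha\beta}+\sqrt{(1-\alpha)(1-\beta)}\le1 .
\]

The operators $p=v'^*k^*kv'$ and $q=v''hh^*v''^*$ both have center valued trace $1-T(a^*a)$. Hence there is a $b_0\in\Ball(A)$ with
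\[
\|kv'b_0v''h\|_2=\|p^{1/2}b_0q^{1/2}\|_2\ge3\kappa/4 .
\]
Then $\|kc'b_0c''h\|_2\ge\kappa/2$, and we take $b=b_0/4$. For the last assertion take $c'=c''=1$.
\end{proof}

Let $\sigma_1,\sigma_2,\dots$ be independent fair signs. A \emph{walk from $a$} is a random sequence
\[
a_0=a,\qquad a_{n+1}=a_n+\sigma_{n+1}d_n,
\]
where $d_n$ is a step at $a_n$ depending only on $\sigma_1,\dots,\sigma_n$. Walks exist by \eqref{inside} and Lemma \ref{step}.

\begin{theorem}\label{walk}
Suppose that $A$ is centrally transitive, and let $a\in A$ with $\|a\|<1$. Every walk from $a$ converges almost surely in $L^2(M)$ to a random inner operator $u$, and $\mathbb Eu=a$. Consequently the inner operators generate $M$ as a von Neumann algebra.
\end{theorem}

\begin{proof}
The walk is a bounded martingale in a Hilbert space. So it converges almost surely to some $u\in\Ball(A)$, and $\mathbb Eu=a$. The increments are orthogonal, whence $\sum_n\mathbb E\|d_n\|_2^2\le1$. Thus $\kappa(1-\|a_n\|_2^2)\to0$ almost surely. By Proposition \ref{unif} this forces $\|u\|_2=1$, and a contraction of $2$-norm one is unitary.

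The $\tau$-preserving expectation onto the von Neumann algebra generated by the inner operators fixes $u$, and hence fixes $a=\mathbb Eu$. So that algebra contains $A$, and equals $M$.
\end{proof}

Lemma \ref{mult} now applies, and it allows us to improve the steps.

\begin{corollary}\label{good}
Suppose that $A$ is centrally transitive. Let $a\in A$ with $\|a\|<1$, let $E\subset M$ be finite, and let $\delta>0$. There is a step at $a$ of the form $d=c_1bc_2$, where $b,c_1,c_2\in\Ball(A)$ and
\[
\dist(xc_1,A)\le\delta,\qquad\dist(c_2x,A)\le\delta,\qquad x\in E .
\]
\end{corollary}

\begin{proof}
In the notation of Lemma \ref{step} we may assume that $\delta\le\kappa/8$. Obtain $c'$ from Lemma \ref{mult} for the set $Ek$, and $c''$ from its mirror image for the set $hE$. Put $c_1=kc'$ and $c_2=c''h$.
\end{proof}

\section{The Douglas--Rudin and Marshall theorems}\label{DRM}

We need some standard facts about operator M\"obius maps (see e.g.\ \cite{Har}). Let $J=\diag(1,-1)$, and let $\cG=\{\Theta\in M_2(M):\Theta^*J\Theta=J\}$. Since $M_2(M)$ is finite, $\cG$ is a norm closed group, and $\|\Theta^{-1}\|=\|\Theta\|$. For $\Theta\in\cG$ and $y\in\Ball(M)$ we have
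\begin{equation}\label{jid}
|\Theta_{21}y+\Theta_{22}|^2-|\Theta_{11}y+\Theta_{12}|^2=1-y^*y .
\end{equation}
Applying $\Theta$ to a vector $(y\xi,\xi)$, we deduce that $\|\xi\|\le\sqrt2\,\|\Theta\|\,\|(\Theta_{21}y+\Theta_{22})\xi\|$. So $\Theta_{21}y+\Theta_{22}$ has an inverse of norm at most $\sqrt2\|\Theta\|$, and we may define
\[
\Theta[y]=(\Theta_{11}y+\Theta_{12})(\Theta_{21}y+\Theta_{22})^{-1}.
\]
This is an action of $\cG$ on $\Ball(M)$. It is norm continuous in $\Theta$, uniformly in $y$. By \eqref{jid}, each $\Theta$ takes unitaries to unitaries, and $\sup_{\|y\|\le r}\|\Theta[y]\|<1$ if $r<1$. A direct computation gives
\begin{equation}\label{diff}
\Theta[y']-\Theta[y]=(\Theta_{11}-\Theta[y]\Theta_{21})\,(y'-y)\,(\Theta_{21}y'+\Theta_{22})^{-1}.
\end{equation}
In particular $y\mapsto\Theta[y]$ is continuous on $\Ball(M)$ for the $2$-norm.

For $\|x\|<1$ the matrix
\[
\Lambda(x)=\begin{bmatrix}(1-xx^*)^{-1/2}&x(1-x^*x)^{-1/2}\\ x^*(1-xx^*)^{-1/2}&(1-x^*x)^{-1/2}\end{bmatrix}
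\]
belongs to $\cG$. The map $\Lambda$ is bounded and uniformly continuous on each set $\{\|x\|\le r\}$ with $r<1$. We have $\Lambda(x)[0]=x$, and so by \eqref{diff}
\begin{equation}\label{harris}
\Lambda(x)[y]=x+(1-xx^*)^{1/2}\,y\,(1+x^*y)^{-1}(1-x^*x)^{1/2}.
\end{equation}

M\"obius maps do not preserve $A$. The next result says that a suitable inner operator nevertheless has almost inner images.

\begin{proposition}\label{mob}
Suppose that $A$ is centrally transitive. Let $\Theta^1,\dots,\Theta^N\in\cG$ satisfy $\Theta^j[0]\in A$, and let $\epsilon>0$. Then there are inner operators $u,u_1,\dots,u_N$ with $\|\Theta^j[u]-u_j\|<\epsilon$ for all $j$.
\end{proposition}

\begin{proof}
Fix $\gamma>0$. We construct a walk $(a_n)$ from $0$, and matrices $\Theta^j_n\in\cG$ depending only on $\sigma_1,\dots,\sigma_n$, such that $\Theta^j_0=\Theta^j$ and
\begin{equation}\label{carry}
\Theta^j_n[a_n]\in A,\qquad\|\Theta^j_{n+1}-\Theta^j_n\|\le2^{-n-1}\gamma .
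\end{equation}

Suppose that stage $n$ has been reached. Write $a=a_n$, and let $\Theta$ be one of the $\Theta^j_n$. Put
\[
L=\Theta_{11}-\Theta[a]\Theta_{21},\qquad R=(\Theta_{21}a+\Theta_{22})^{-1},\qquad X=R\,\Theta_{21}.
\]
If $d$ is any step at $a$, then $z\mapsto\Theta[a+zd]$ is analytic and bounded by $1$ for $|z|<2$. By \eqref{diff} its Taylor series is
\[
\Theta[a]+\sum_{m\ge1}(-1)^{m-1}z^m\,Ld(Xd)^{m-1}R .
\]
By Cauchy's estimate the $m$th coefficient has norm at most $2^{-m}$.

Given $\eta>0$, fix $m_0$ with $2^{-m_0}<\eta/2$. Choose $d=c_1bc_2$ by Corollary \ref{good}, where $E$ contains $L,X,R$ for every $j$. Then
\[
Ld(Xd)^{m-1}R=(Lc_1)\,b\,\big(c_2\,(Xc_1)\,b\big)^{m-1}(c_2R).
\]
Each of $Lc_1$, $Xc_1$, $c_2R$ is within $\delta$ of $A$, and has norm bounded independently of $\delta$. So if $\delta$ is small enough, the distances from $A$ of the coefficients with $m\le m_0$ sum to less than $\eta/2$. Then $\dist(\Theta[a\pm d],A)<\eta$. We take $d_n=d$.

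Put $y=\Theta[a_{n+1}]$, and choose $y'\in A$ with $\|y-y'\|<\eta$. By \eqref{inside} we have $\|y\|\le r$, for some $r<1$ which does not depend on $\eta$ or $d$. Hence if $\eta$ was chosen small enough, then $\|y'\|<1$, and $\Lambda(y')\Lambda(y)^{-1}\Theta$ is within $2^{-n-1}\gamma$ of $\Theta$. This matrix takes $a_{n+1}$ to $y'$, and we define it to be $\Theta^j_{n+1}$. Thus \eqref{carry} holds.

By Theorem \ref{walk} we may fix a sequence of signs for which $a_n$ converges in $L^2(M)$ to an inner $u$. Along it $\Theta^j_n$ converges in norm to some $\Theta^j_\infty\in\cG$ with $\|\Theta^j_\infty-\Theta^j\|\le\gamma$. By the continuity properties above, the contractions $\Theta^j_n[a_n]\in A$ converge in $L^2(M)$ to the unitary $u_j=\Theta^j_\infty[u]$. So $u_j$ is inner. Finally, $\|\Theta^j[u]-u_j\|<\epsilon$ if $\gamma$ was small enough.
\end{proof}

\begin{theorem}\label{approx}
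For a subdiagonal subalgebra $A$ of $M$, the following are equivalent:
\begin{enumerate}
\item[{\rm(1)}] $A$ is centrally transitive.
\item[{\rm(2)}] The inner operators generate $M$ as a von Neumann algebra.
\item[{\rm(3)}] The operators $u^*v$, for $u,v$ inner, are norm dense in the unitary group of $M$.
\item[{\rm(4)}] $\Ball(A)$ is the norm closed convex hull of the inner operators.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly each of (3) and (4) implies (2).

(2) $\Rightarrow$ (1) \ If $p$ is invariant and $u$ is inner, then $upu^*\le p$. These projections have the same trace, so they are equal. Thus $p$ commutes with every inner operator.

(1) $\Rightarrow$ (3) \ For a unitary $w$, apply Proposition \ref{mob} to $\Theta=\diag(1,w^*)$. Since $\Theta[y]=yw$, we obtain inner $u,v$ with $\|uw-v\|<\epsilon$.

(1) $\Rightarrow$ (4) \ We average as in Bernard's argument (see \cite{Mar,BGM}) and in Harris' proof of the Russo--Dye theorem \cite{Har}. Let $x\in A$ with $\|x\|<1$. Let $\omega=e^{2\pi i/N}$ and $\Theta^j=\Lambda(x)\diag(\omega^j,1)$, so that $\Theta^j[0]=x$. Take $u,u_1,\dots,u_N$ from Proposition \ref{mob}. By \eqref{harris},
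\[
\Theta^j[u]=x+\sum_{m\ge1}\omega^{jm}x_m,
\]
where $x_m$ is independent of $j$ and $\|x_m\|\le\|x\|^{m-1}$. Therefore
\[
\Big\|x-\frac1N\sum_{j=1}^Nu_j\Big\|\le\epsilon+\frac{\|x\|^{N-1}}{1-\|x\|^N},
\]
which is as small as we please.
\end{proof}

{\bf Remark.} Using $\diag(w,1)$ instead, one sees that $u^*v$ may be replaced by $vu^*$ in (3). By Lemma \ref{brown}, the inner operators in (3) and (4) may be taken in $\cS$.

\section{The factorization problem}\label{bourgain}

Like Bourgain \cite{Bou}, we obtain the factorization from an infinite product in which analytic corrections alternate with inner ones. For the product to converge, the inner corrections must be close to $1$ in $2$-norm. In the next two lemmas $A$ is centrally transitive.

\begin{lemma}\label{near}
Let $e\in\Ball(A)$, $x\in M$ and $\eta>0$. There is an inner $u$ with
\[
\dist((u-e)x,A)\le\eta,\qquad\|u-1\|_2^2\le2\|1-e\|_2+\eta .
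\]
\end{lemma}

\begin{proof}
Put $a=(1-\theta)e$, where $0<\theta<1$ and $\theta\max\{1,\|x\|\}\le\eta/2$. By Corollary \ref{good} there is a walk from $a$ with $\dist(d_nx,A)<2^{-n-2}\eta$ for all $n\ge0$. Then $(a_n-a)x$ lies in the weak* closed set $A+\frac\eta2\Ball(M)$. So does $(u-a)x$, where $u$ is the limit of the walk. Hence the first inequality holds almost surely. Also
\[
\mathbb E\|u-1\|_2^2=2-2\operatorname{Re}\tau(a)\le2\|1-e\|_2+2\theta ,
\]
so the second holds with positive probability.
\end{proof}

\begin{lemma}\label{halve}
There are absolute constants $C,\epsilon_0>0$ with the following property. If $w\in M$ and $\|w-1\|\le\epsilon\le\epsilon_0$, then $w=g^*w'h$, where $\|w'-1\|\le\epsilon/2$, and where $y=g$ and $y=h$ both lie in $A$ and satisfy
\[
\|y\|\le1+C\epsilon^{1/20},\qquad\|y-1\|_2\le C\epsilon^{1/20},\qquad\log\Delta(\Phi(y))\ge-C\epsilon^{1/20}.
\]
\end{lemma}

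\begin{proof}
All implied constants are absolute, and $\epsilon>0$ is assumed small. Put $\rho=\epsilon^{3/4}$. By (F1) there are $f_1,f_2\in A$ with $\|f_i\|_2\le\epsilon$ and $\|w-1-f_1^*-f_2\|_2\le\epsilon^2$. Apply Lemma \ref{cut} to $f_i/\rho$ to get $e_i$, and put $k_i=f_ie_i\in A$. Then
\[
\|k_i\|\le\rho,\qquad\|f_i-k_i\|_1\le\|f_i\|_2\|1-e_i\|_2\le\epsilon^{5/4}.
\]
Put $w_1=(1+k_1^*)^{-1}w(1+k_2)^{-1}$, so that $\|w_1-1\|=O(\rho)$. From the identity
\[
w=(1+k_1^*)(1+k_2)+(w-1-k_1^*-k_2)-k_1^*k_2
\]
we see that $w_1=1+r+t$, where $\|r\|_1=O(\epsilon^{5/4})$ and $\|t\|=O(\epsilon^{3/2})$.

By the mirror image of Lemma \ref{cut}, applied to $10r/\epsilon$, there is an $e\in\Ball(A)$ with $\|er\|\le\epsilon/10$ and $\|1-e\|_2=O(\epsilon^{1/8})$. Thus $\dist(ew_1,A)\le\epsilon/10+O(\epsilon^{3/2})$. Apply Lemma \ref{near} with $x=w_1$ and $\eta=\epsilon/10$. We obtain an inner $u$ and an element $b\in A$ with
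\[
\|uw_1-b\|\le\epsilon/4,\qquad\|u-1\|_2=O(\epsilon^{1/16}).
\]
In particular $\|b-u\|=O(\rho)$.

By Lemma \ref{brown}, applied to $\Phi(u)$ and to $\Phi(b)$, there are scalars $\lambda_1,\lambda_2$ of modulus $\epsilon/20$ such that $u'=u-\lambda_1$ and $b'=b-\lambda_2$ satisfy
\[
\log\Delta(\Phi(u')),\ \log\Delta(\Phi(b'))\ \ge\ -O(\epsilon^{1/16}\log(1/\epsilon)).
\]
Both $u'$ and $b'$ are within $O(\rho)$ of the unitary $u$. So they are invertible in $M$, and they and their inverses have norm at most $1+O(\rho)$. Moreover
\[
\|w_1-u'^*b'\|\le\|w_1-u^*b\|+\frac{\epsilon}{20}(\|b\|+\|u'\|)\le\Big(\frac7{20}+O(\rho)\Big)\epsilon .
\]
Hence $w'=(u'^*)^{-1}w_1b'^{-1}$ satisfies $\|w'-1\|\le\epsilon/2$. Put $g=u'(1+k_1)$ and $h=b'(1+k_2)$. Then $w=g^*w'h$. The three estimates follow from the above and from $\Delta(1+\Phi(k_i))\ge1-\rho$.
\end{proof}

\begin{theorem}\label{fact}
For a subdiagonal subalgebra $A$ of $M$, the conditions of Theorem {\rm\ref{approx}} are equivalent to each of the following:
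\begin{enumerate}
\item[{\rm(5)}] Every unitary in $M$ has the form $g^*h$ with $g,h\in A$.
\item[{\rm(6)}] An element $x\in M$ has $\Delta(x)>0$ if and only if $x=g^*h$ for some $g,h\in A$ with $\Delta(\Phi(g))>0$ and $\Delta(\Phi(h))>0$.
\end{enumerate}
If these hold and $\eta>0$, then in {\rm(6)} one may arrange that $\|g\|\,\|h\|\le(1+\eta)\|x\|$.
\end{theorem}

\begin{proof}
Clearly (6) implies (5).

(5) $\Rightarrow$ (1) \ Let $p$ be invariant, and let $w=g^*h$ be unitary. Then $g$ and $h$ are bounded below. So $gp=pgp$ and $hp=php$ are invertible in the finite algebra $pMp$, and hence so is $pwp=(gp)^*(hp)$. If $p$ is not central, there is a nonzero partial isometry $v\in p^\perp Mp$. The unitary $w=v+v^*+1-v^*v-vv^*$ has $pwp=p-v^*v$, which is not invertible in $pMp$. This is a contradiction.

(1) $\Rightarrow$ (6) \ The `if' part is (F3). For the other part and the norm estimate, by (F4) it suffices to treat a unitary $x$. Let $0<\epsilon\le\epsilon_0$. By Theorem \ref{approx} and Lemma \ref{brown} there are inner $u,v\in\cS$ such that $w_0=uxv^*$ satisfies $\|w_0-1\|\le\epsilon$.

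Apply Lemma \ref{halve} repeatedly, to write $w_{n-1}=g_n^*w_nh_n$ with $\|w_n-1\|\le2^{-n}\epsilon$. Put
\[
G_n=g_n\cdots g_1,\qquad H_n=h_n\cdots h_1,\qquad\beta=C\sum_{n\ge0}(2^{-n}\epsilon)^{1/20}.
\]
Then $w_0=G_n^*w_nH_n$, and
\[
\|G_n\|\le e^\beta,\qquad\sum_n\|G_{n+1}-G_n\|_2\le\beta e^\beta,\qquad\Delta(\Phi(G_n))\ge e^{-\beta}.
\]
So $G_n$ converges in $L^2(M)$ to some $G\in A$ with $\|G\|\le e^\beta$. On bounded sets $\Delta$ is an infimum of $2$-norm continuous functions, hence is upper semicontinuous. Thus $\Delta(\Phi(G))\ge e^{-\beta}$. In the same way $H_n\to H\in\cS$ with $\|H\|\le e^\beta$.

Passing to the limit in $L^1(M)$ gives $w_0=G^*H$. Therefore $x=(Gu)^*(Hv)$, with both factors in $\cS$. Finally, $e^{2\beta}\le1+\eta$ if $\epsilon$ is small enough.
\end{proof}

{\bf Remark.} Unlike the case of the circle, a nonzero product $g^*h$ may have determinant zero, as one sees by taking $A=M$. So some condition on the factors, such as the one in (6), is needed for an exact characterization.

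\section{Applications, and the general subdiagonal algebra}\label{app}

\begin{corollary}
Conditions {\rm(1)--(6)} hold in each of the following cases:
\begin{enumerate}
\item[{\rm(a)}] $M$ is commutative; for example, $A$ is a weak* Dirichlet algebra.
\item[{\rm(b)}] $M$ is the von Neumann algebra of a left-ordered discrete group, and $A$ is the weak* closed span of the group elements $g\ge1$.
\item[{\rm(c)}] $M=N\rtimes\mathbb Z$ for an automorphism preserving a faithful normal tracial state on $N$, and $A$ is the analytic crossed product. This includes $H^\infty\bar\otimes N$.
\item[{\rm(d)}] $M$ is a finite factor, and $A$ is the algebra of elements with nonnegative spectrum for a weak* continuous ergodic flow $(\alpha_t)$ on $M$.
\end{enumerate}
\end{corollary}

\begin{proof}
The algebras in (b), (c) and (d) are subdiagonal by \cite{Arv}, \cite{MMS} and \cite{LM} respectively. In (a), condition (1) is trivial. In (b) and (c), condition (2) is clear.

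In (d), let $p$ and $q$ be invariant projections. By (F1) we have $qMq^\perp\subset A$, so that $p^\perp qMq^\perp p=0$. As $M$ is a factor, either $q\le p$ or $p\le q$. Take $q=\alpha_t(p)$, which is invariant and has the same trace as $p$. We get $\alpha_t(p)=p$ for all $t$. So $p$ is $0$ or $1$, and (1) holds.
\end{proof}

For example, fix any left order on a free group. By (b), each unitary in the free group factor is $g^*h$, where $g$ and $h$ are bounded, have nonzero trace, and have Fourier series supported on the group elements $\ge1$.

We close by removing the hypothesis of central transitivity from the approximation theorems.

\begin{theorem}
Let $A$ be any subdiagonal subalgebra of $M$, and let $N$ be the von Neumann algebra generated by the inner operators. Then $A\cap N$ is a centrally transitive subdiagonal subalgebra of $N$. Consequently:
\begin{enumerate}
\item[{\rm(a)}] The norm closure of $\{u^*v:u,v\text{ inner}\}$ is the unitary group of $N$. In particular, the $C^*$-algebra generated by the inner operators is $N$.
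\item[{\rm(b)}] The norm closed convex hull of the inner operators is $\Ball(A\cap N)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\mathcal E_P$ for the $\tau$-preserving expectation onto a von Neumann subalgebra $P$. Let $\mathcal F$ be the family of $P\supset N$ with $\mathcal E_P(A)\subset A$. It contains $M$. Let $P_0$ be its intersection.

We first check that $P_0\in\mathcal F$. For $a\in\Ball(A)$ let $K$ be the closed convex hull in $L^2(M)$ of the elements $\mathcal E_{P_1}\cdots\mathcal E_{P_n}(a)$, for $P_i\in\mathcal F$. Then $K\subset\Ball(A)$. The unique element of least $2$-norm in $K$ is fixed by $\mathcal E_P$ for each $P\in\mathcal F$, and so lies in $P_0$. Since $\mathcal E_{P_0}$ is constantly $\mathcal E_{P_0}(a)$ on $K$, this element equals $\mathcal E_{P_0}(a)$. So $P_0\in\mathcal F$.

Put $B=A\cap P_0=\mathcal E_{P_0}(A)$. Then $B+B^*$ is weak* dense in $P_0$. Also $B\cap B^*=D$, because the unitaries of $D$ are inner. Thus $B$ is subdiagonal in $P_0$, and it has the same inner operators as $A$.

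Let $p\in P_0$ be invariant for $B$. As in the proof of Theorem \ref{approx}, $p$ commutes with every inner operator. So $P=P_0\cap\{p\}'$ contains $N$. For $b\in B$ we have $\mathcal E_P(b)=b-pbp^\perp$, and $pbp^\perp\in B$ by (F1). Hence $\mathcal E_P(A)=\mathcal E_P(B)\subset A$. Thus $P\in\mathcal F$, and so $P=P_0$. That is, $p$ is central in $P_0$.

Therefore $B$ is centrally transitive. Theorem \ref{approx} now shows that $P_0=N$, and gives (a) and (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} A. B. Aleksandrov, \emph{Inner functions on compact spaces}, Funct. Anal. Appl. \textbf{18} (1984), 87--98.

\bibitem{Arv} W. B. Arveson, \emph{Analyticity in operator algebras}, Amer. J. Math. \textbf{89} (1967), 578--642.

\bibitem{Bar} S. Barclay, \emph{A solution to the Douglas--Rudin problem for matrix-valued functions}, Proc. Lond. Math. Soc. \textbf{99} (2009), 757--786.

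\bibitem{BGM} A. Bernard, J. B. Garnett and D. E. Marshall, \emph{Algebras generated by inner functions}, J. Funct. Anal. \textbf{25} (1977), 275--285.

\bibitem{BK} B. V. R. Bhat and M. Kumar, \emph{Lattices of logmodular algebras}, arXiv:2101.00782.

\bibitem{BLsurv} D. P. Blecher and L. E. Labuschagne, \emph{Von Neumann algebraic $H^p$ theory}, Contemp. Math. \textbf{435} (2007), 89--114.

\bibitem{BLout} D. P. Blecher and L. E. Labuschagne, \emph{Applications of the Fuglede--Kadison determinant: Szeg\"o's theorem and outers for noncommutative $H^p$}, Trans. Amer. Math. Soc. \textbf{360} (2008), 6131--6147.

\bibitem{BLchar} D. P. Blecher and L. E. Labuschagne, \emph{On vector-valued characters for noncommutative function algebras}, Complex Anal. Oper. Theory \textbf{14} (2020).

\bibitem{Bou} J. Bourgain, \emph{A problem of Douglas and Rudin on factorization}, Pacific J. Math. \textbf{121} (1986), 47--50.

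\bibitem{Brown} L. G. Brown, \emph{Lidskii's theorem in the type II case}, Geometric methods in operator algebras (Kyoto, 1983), Pitman Res. Notes Math. Ser. \textbf{123} (1986), 1--35.

\bibitem{DR} R. G. Douglas and W. Rudin, \emph{Approximation by inner functions}, Pacific J. Math. \textbf{31} (1969), 313--320.

\bibitem{Exel} R. Exel, \emph{Maximal subdiagonal algebras}, Amer. J. Math. \textbf{110} (1988), 775--782.

\bibitem{Har} L. A. Harris, \emph{Banach algebras with involution and M\"obius transformations}, J. Funct. Anal. \textbf{11} (1972), 1--16.

\bibitem{KRT} P. Kumar, S. Rastogi and R. Tripathi, \emph{Douglas--Rudin approximation theorem for operator-valued functions on the unit ball of $\mathbb C^d$}, arXiv:2403.16401.

\bibitem{Lab} L. E. Labuschagne, \emph{A noncommutative Szeg\"o theorem for subdiagonal subalgebras of von Neumann algebras}, Proc. Amer. Math. Soc. \textbf{133} (2005), 3643--3646.

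\bibitem{LM} R. I. Loebl and P. S. Muhly, \emph{Analyticity and flows in von Neumann algebras}, J. Funct. Anal. \textbf{29} (1978), 214--252.

\bibitem{Mar} D. E. Marshall, \emph{Blaschke products generate $H^\infty$}, Bull. Amer. Math. Soc. \textbf{82} (1976), 494--496.

\bibitem{MMS} M. McAsey, P. S. Muhly and K.-S. Saito, \emph{Nonselfadjoint crossed products (invariant subspaces and maximality)}, Trans. Amer. Math. Soc. \textbf{248} (1979), 381--409.

\end{thebibliography}
\end{document}
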